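# A short proof of Ghosh's dimension bound for Casas-Alvero polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh bounded the dimension of the locus of Casas-Alvero polynomials of degree $n$ by an explicit arithmetic function $B(n)$. His proof combines three separate estimates. We give a short proof of one stronger inequality, valid in every characteristic, which implies all three. The main observation is that on this locus a single equation can be made to kill two coefficients of the polynomial.

## 1. Known results and what is new

Let $k$ be an algebraically closed field of characteristic $p\ge 0$. The Hasse derivatives of $f\in k[X]$ are defined by $f(X+T)=\sum_j H_jf(X)\,T^j$. Call a monic $f$ of degree $n$ a *CA polynomial* if it shares a root with each of $H_1f,\dots,H_{n-1}f$. Put

$$D_p(n)=\dim\Big\{x\in k^n:\ \prod_{i=1}^n(X-x_i)\text{ is CA}\Big\}.$$

The Casas-Alvero conjecture is equivalent to $D_0(n)=1$. Graf von Bothmer, Labs, Schicho and van de Woestijne [GLSW] proved it when $n$ or $n/2$ is a prime power, by reduction modulo a prime. Further degrees are treated in [DJ, CLO]. Massri [Mas] proved $D_0(n)\le2$ for $n=p^b(p^e+1)$ and $n=p^b(p^e+2)$. The best general bound I know is the main theorem of Ghosh [G], which needs the following notation.

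If $n$ has base-$p$ digits $n_0,n_1,\dots$, put $M_p(n)=\prod_\nu(n_\nu+1)$. For $p=0$ we regard $n$ as a single digit, so $n_0=n$ and $M_0(n)=n+1$. Put $V(n)=\max\{2,\lfloor (n-1)/2\rfloor\}$.

For a prime $p$, let $u$ be the prime-to-$p$ part of $n$, and let $B_p(n)$ be the least of the following numbers:

- **(a)** $\lfloor M_p(u)/2\rfloor$;
- **(b)** $\max\{2,(M_p(u')-1)(M_p(u'')-1)\}$, for each expression $u=u'p^e+u''$ with $u',e\ge1$ and $0<u''<p^e$;
- **(c)** $V(u)$, if $3\le u<p$;
- **(d)** $1$, if $u=3<p$.

Let $B(n)$ be the minimum of $V(n)$ and the numbers $B_p(n)$ for primes $p\le n$.

**Theorem A** (Ghosh [G, Theorem A]). *Let $n\ge3$.*

1. *$D_0(n)\le B(n)\le V(n)$.*
2. *For every prime $p$, we have $D_0(n)\le D_p(n)$. Also $D_p(p^bu)=D_p(u)$ for $b\ge0$ and $p\nmid u$.*
3. *$D_0(n)\le\max\{2,n-p\}$ for every prime $p$ with $n/2<p\le n$. Consequently $D_0(n)\le n^{21/40}$ for all large $n$.*

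To my knowledge the only previous proof is the one in [G]. There, (a) comes from an incidence variety stratified by the rank of an evaluation map (Lemma 5.7 and Proposition 5.8). Bound (b) needs a second such construction and two interpolation arguments (Theorem 5.9). Bound (c) and $D_0(n)\le V(n)$ come from a tangent-space analysis at collisions of roots (Lemmas 5.10, 5.11 and 5.13, and Theorem 5.14).

We replace all of these arguments by the proof of one statement.

**Theorem 1.** *Let $n\ge1$, let $p$ be zero or a prime, and put $M=M_p(n)$. Then*

$$D_p(n)\le\lfloor M/2\rfloor,\qquad\text{and}\qquad D_p(n)\le\lfloor M/2\rfloor-1\quad\text{if }M\ge6.$$

The first inequality is (a), and it now follows from one short lemma (§3). The second (§4) is new in this generality. It implies (b), (c) and $D_0(n)\le V(n)$, and in some degrees it improves on Theorem A. We deduce Theorem A in full in §5. No result of [G] is used.

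Besides basic dimension theory, the proof of Theorem 1 uses three textbook facts.

- **Lucas's theorem.** For $p$ prime, $\binom nw\not\equiv0\pmod p$ if and only if each base-$p$ digit of $w$ is at most the corresponding digit of $n$.
- **Krull's theorem.** If $Z\subseteq k^n$ is an irreducible closed cone and $h$ is a form of positive degree, then $\dim (Z\cap\{h=0\})\ge\dim Z-1$.
- A regular function on an irreducible projective variety over $k$ is constant [H, Theorem I.3.4(a)].

## 2. Set-up

The devices in this section are known. See [CLO] for assigning a root to each derivative, and [F, Mar] for restricting the set of nonzero coefficients. Lemma 2(i) goes back to [GLSW] and appears in this form in [G].

Write $f=\prod_i(X-x_i)=\sum_{i=0}^n c_iX^{n-i}$, so that $c_0=1$ and $c_i$ is a form of degree $i$ in $x$. Put

$$f_w=H_{n-w}f=\sum_{i=0}^w\binom{n-i}{w-i}c_iX^{w-i},\qquad\text{so that}\qquad f_w(0)=c_w. \tag{1}$$

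The CA locus is the cone in $k^n$ defined by the forms $\prod_i f_w(x_i)$ for $1\le w<n$. For $A\subseteq\{1,\dots,n\}$, let $C(A)$ be the subcone on which $c_i=0$ for every $i\ge1$ outside $A$. Put $d(A)=\dim C(A)$. Clearly $C(\emptyset)=\{0\}$.

Let $S$ be the set of $w\in\{1,\dots,n\}$ with $\binom nw\ne0$ in $k$. By Lucas's theorem, $|S|=M-1$.

**Lemma 2.** *(i) The whole CA locus equals $C(S)$. Hence $D_p(n)=d(S)$.*

*(ii) If $n\neq1$ in $k$, then $C(\{1\})=\{0\}$.*

*Proof.* (i) Let $f$ be CA, and suppose that $w\ge1$ is the least index with $w\notin S$ and $c_w\ne0$. Then $w<n$. If $i<w$ and $c_i\neq0$, then $\binom ni\ne0$. The identity $\binom ni\binom{n-i}{w-i}=\binom nw\binom wi$ then gives $\binom{n-i}{w-i}=0$. So $f_w$ is the nonzero constant $c_w$, which has no root. This is a contradiction.

(ii) At the roots of $f=X^{n-1}(X+c_1)$, the polynomial $f_1=nX+c_1$ takes the values $c_1$ and $(1-n)c_1$. One of these is zero, so $c_1=0$. ∎

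Let $Z$ be an irreducible component of $C(A)$. It is a cone, and its coordinate ring $k[Z]$ is a domain. So for each $1\le w<n$, some coordinate $t\in\{x_1,\dots,x_n\}$ satisfies

$$f(t)=f_w(t)=0\quad\text{in }k[Z].$$

We call $t$ a *witness* for $w$ on $Z$.

## 3. One equation kills two coefficients

**Lemma 3.** *Let $m=\max A$, and let $w\in A$ with $w<m$. Then*

$$d(A)\le d(A\setminus\{w,m\})+1.$$

*Proof.* Let $Z$ be a component of $C(A)$, and let $t$ be a witness for $w$ on $Z$. By (1), $c_w$ vanishes wherever $t$ does.

If $t=0$ in $k[Z]$, intersect $Z$ with $\{c_m=0\}$.

Otherwise, write $f=X^{n-m}g$ on $Z$, so that $g(0)=c_m$. Cancelling $t^{n-m}$ in $f(t)=0$ gives $g(t)=0$ in $k[Z]$. So $c_m$ also vanishes wherever $t$ does. In this case, intersect $Z$ with $\{t=0\}$.

In both cases the intersection lies in $C(A\setminus\{w,m\})$, and Krull's theorem applies. ∎

We have $d(\emptyset)=0$, and so $d(\{m\})\le1$ by Krull's theorem. Lemma 3 now gives $d(A)\le\lceil|A|/2\rceil$ by induction. Taking $A=S$ proves the first inequality of Theorem 1.

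## 4. Saving one more dimension

Lemma 3 lets us choose $w$. We use this freedom to reach a family with three or four coefficients and a gap between them. If this family had dimension at least two, the gap would force one linear form to be divisible by the square of another.

We first recall the Frobenius descent of [GLSW].

**Lemma 4.** *If $p$ is prime and $u\ge1$, then $D_p(pu)=D_p(u)$.*

*Proof.* For $n=pu$, every element of $S$ is divisible by $p$. By Lemma 2(i), every CA polynomial of degree $n$ is therefore $h^p$ for some monic $h$ of degree $u$. We have $H_{pj}(h^p)=(H_jh)^p$, and the other Hasse derivatives of $h^p$ vanish. So $h^p$ is CA if and only if $h$ is. Thus the locus in degree $pu$ is obtained from the locus in degree $u$ by repeating each coordinate $p$ times and permuting coordinates. ∎

*Proof of the second inequality of Theorem 1.* Let $M\ge6$. Since $M_p(pu)=M_p(u)$ for $p$ prime, Lemma 4 lets us assume $n\ne0$ in $k$. Write $S=\{s_1<s_2<\cdots\}$. Then $s_1=1$.

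**Step 1: choosing the coefficients.** If $M$ is odd, all digits of $n$ are even. Then $n_0=2$ or $n_0\ge4$, and in particular $n\neq1$ in $k$. If $n_0\ge4$, then $S$ begins with $1,2,3,4$. If $n_0=2$, then $n$ has a second nonzero digit, and $S$ begins with $1,2,q,q+1,q+2$, where $q\ge3$ is a power of $p$.

Define $A$ and $a,w\in A$ by the following table, and put $m=\max A$.

| Case | $A$ | $a$ | $w$ |
|---|---|---|---|
| I. $M$ even | $\{1,s_2,s_4\}$ | $s_2$ | $1$ |
| II. $M$ odd, $n_0\ge4$ | $\{1,2,4,s_5\}$ | $2$ | $4$ |
| III. $M$ odd, $n_0=2$ | $\{1,2,q,q+1\}$ | $2$ | $q$ |

Starting from $S$, repeatedly delete the two largest elements until $|A|+2$ remain. Then delete the two remaining elements outside $A$, one of which is the largest. These are $\lfloor M/2\rfloor-2$ applications of Lemma 3, so

$$D_p(n)\le d(A)+\lfloor M/2\rfloor-2.$$

It remains to prove $d(A)\le1$. Suppose that $C(A)$ has a component $Z$ of dimension at least $2$. Let $v$ be a witness for $a$ on $Z$, and let $t$ be a witness for $w$.

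**Step 2: $t$ and $v$ have no common zero on $Z\setminus\{0\}$.** The set $A'=A\setminus\{a,w,m\}$ is empty in Case I and equals $\{1\}$ otherwise. By Lemma 2(ii), $C(A')=\{0\}$.

By Lemma 3, $d(A\setminus\{w\})\le d(A')+1=1$. So $c_w\neq0$ in $k[Z]$, and hence $t\ne0$ in $k[Z]$.

Let $Y$ be the set of nonzero points of $Z$ at which $t$ vanishes. It is nonempty by Krull's theorem. As in the proof of Lemma 3, $c_w=c_m=0$ on $Y$. Since $C(A')=\{0\}$, the form $c_a$ vanishes nowhere on $Y$. By (1), neither does $v$.

**Step 3: an identity.** Write $f=X^{n-m}g$ on $Z$. Both $t$ and $v$ are nonzero in $k[Z]$, so $g(t)=g(v)=0$.

Put $R=X^a+c_1X^{a-1}+c_a$. No element of $A$ lies strictly between $1$ and $a$, so (1) gives

$$R(v)=R(v)-f_a(v)=v^{a-1}\ell,\qquad \ell=\Big(1-\tbinom na\Big)v+\Big(1-\tbinom{n-1}{a-1}\Big)c_1 .$$

Here $\ell$ is a linear form. The equation $g(v)=g(t)$ now reads

$$v^{m-1}\ell=t^{m-a}R(t)+c_w\,(t^{m-w}-v^{m-w}), \tag{2}$$

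where the last summand is omitted in Case I. We claim that (2) has the shape

$$v^{m-1}\ell=t^r\,\Gamma,\qquad\text{where }r\ge2\text{ and the form }\Gamma\text{ vanishes nowhere on }Y. \tag{3}$$

Note that $R(t)=c_a$ on $Y$.

- *Case I.* Take $r=s_4-s_2\ge2$ and $\Gamma=R(t)$.

- *Case II.* The equation $f_4(t)=0$ gives $c_4=-t^2\big(\binom{n-2}2c_2+\binom{n-1}3c_1t+\binom n4t^2\big)$. Also $m-a\ge3$. So we may take $r=2$, and then $\Gamma=\binom{n-2}2c_2v^{m-4}$ on $Y$. The binomial coefficient is nonzero because $n_0\ge4$.

- *Case III.* Comparing last digits in Lucas's theorem gives $\binom{n-1}{q-1}=\binom{n-2}{q-2}=0$ in $k$. So $f_q(t)=0$ says that $c_q=-\binom nq t^q$. We may take $r=m-a=q-1\ge2$, and then $\Gamma=c_2$ on $Y$.

**Step 4: the contradiction.** By Step 2, the open sets $\{t\ne0\}$ and $\{v\ne0\}$ cover the irreducible projective variety $\mathbb P(Z)$. By (3),

$$\frac{\ell}{t}=\frac{t^{r-1}\Gamma}{v^{m-1}}$$

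is therefore a regular function on $\mathbb P(Z)$, so it is constant. It vanishes on $Y$ because $r\ge2$. Hence $\ell=0$ in $k[Z]$. Now (3) gives $\Gamma=0$ in the domain $k[Z]$. This is impossible, since $\Gamma$ vanishes nowhere on the nonempty set $Y$. ∎

## 5. Proof of Theorem A

**Part 2.** The equality is Lemma 4, applied $b$ times. The inequality $D_0(n)\le D_p(n)$ is the usual semicontinuity of dimension, which can be seen as follows.

Let $N_j$ be the degree-$j$ part of the quotient of $\mathbb Z[x_1,\dots,x_n]$ by the forms $\prod_if_w(x_i)$, $1\le w<n$. It is a finitely generated abelian group, so

$$\dim_{\mathbb Q}(N_j\otimes\mathbb Q)\le\dim_{\mathbb F_p}(N_j\otimes\mathbb F_p).$$

For large $j$ the two sides are Hilbert polynomials of degrees $D_0(n)-1$ and $D_p(n)-1$. The inequality follows. This also shows that $D_p(n)$ depends on $k$ only through its characteristic.

**Part 1.** Theorem 1 gives, for all $n$ and in every characteristic,

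$$D_p(n)\le\max\{2,\lfloor M_p(n)/2\rfloor-1\}. \tag{4}$$

For $p=0$ this says $D_0(n)\le V(n)$.

Now let $p$ be prime, and let $u$ be the prime-to-$p$ part of $n$. By Part 2, $D_0(n)\le D_p(u)$. We check that each number in the definition of $B_p(n)$ bounds $D_p(u)$.

- **(a)** This is the first inequality of Theorem 1.
- **(b)** Put $\alpha=M_p(u')$ and $\beta=M_p(u'')$. Then $\alpha,\beta\ge2$ and $M_p(u)=\alpha\beta$. The bound follows from (4), because
$$(\alpha-1)(\beta-1)-\Big(\frac{\alpha\beta}2-1\Big)=\frac{(\alpha-2)(\beta-2)}2\ge0 .$$
- **(c)** If $u<p$, then $M_p(u)=u+1$, and (4) says $D_p(u)\le V(u)$.
- **(d)** A CA cubic has a double root. Translating that root to $0$ gives a point of $C(\{1\})$. For $p>3$, Lemma 2(ii) shows that the cubic is a cube. So $D_p(3)=1$.

Hence $D_0(n)\le B(n)$. The inequality $B(n)\le V(n)$ holds by definition.

**Part 3.** If $n/2<p\le n$, the base-$p$ digits of $n$ are $1$ and $n-p$. So $M_p(n)=2(n-p+1)$, and (4) gives

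$$D_0(n)\le D_p(n)\le\max\{2,n-p\}.$$

Baker, Harman and Pintz [BHP, Theorem 1] proved that $[n-n^{21/40},n]$ contains a prime for all large $n$. As in [G], choosing such a prime gives $D_0(n)\le n^{21/40}$ for all large $n$. ∎

## 6. Two remarks

**Theorem 1 is strictly stronger than Theorem A.** Let $p$ be an odd prime and $n=2p^b(p^e+1)$ with $b\ge0$ and $e\ge1$. Then $M_p(n)=9$, so $D_0(n)\le3$. For example, $120=2\cdot59+2$, so $D_0(120)\le3$.

On the other hand, $B(120)=4$. Indeed $B_{59}(120)=4$, while $B_p(120)\le3$ would require $u\le8$ or $M_p(120)\le8$. Every prime-to-$p$ part $u$ of $120$ is at least $15$. For $p=2,3,5,7$ we have $M_p(120)=16,16,25,24$. For $p\ge11$, the condition $M_p(120)\le 8$ would force $120$ to equal $p+1$, $p+2$, $p+3$, $2p+1$ or $3p+1$, and no prime satisfies this.

**The bound can be attained.** In characteristic $p>0$, consider $(X-\alpha)(X-\beta)^p(X-\gamma)^{p^2}$ for any $\alpha,\beta,\gamma\in k$. Each Hasse derivative of order less than the degree is either zero or a nonempty product of some of the three displayed factors. So these polynomials are CA. Here $M=8$, and Theorem 1 gives $D_p(1+p+p^2)=3$.
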